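\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{float,url}
\usepackage{amssymb,amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\DPW}{{\sc Directed Pathwidth}}
\newcommand{\CR}{{\sc Cycle Rank}}
\newcommand{\pw}{{\rm pw}}
\newcommand{\crk}{{\rm cr}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\problembox}[3]{\medskip\noindent\fbox{\begin{minipage}{.95\textwidth}#1\\ {\bf Input:} #2\\ {\bf Question:} #3\end{minipage}}\medskip}

\title{Pathwidth and Cycle Rank in Directed Graphs\\ of Bounded Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The independence number of a digraph is the maximum size of a vertex set that spans no arc. Digraphs of independence number~1 are called semicomplete, and they include all tournaments.
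In the Directed Pathwidth and Cycle Rank problems, we are given an $n$-vertex digraph and an integer $k$, and we ask whether its pathwidth, respectively its cycle rank, is at most $k$.
On semicomplete digraphs, the best known running times are $2^{O(k\log k)}n^2$ for pathwidth (Pilipczuk, 2013) and $2^{O(k4^k)}n^2$ for cycle rank (Kim, Kwon and Lee, 2026).
We prove that both problems can be solved deterministically in time $2^kn^{O(1)}$ on semicomplete digraphs and, more generally, in time $2^kn^{O(\alpha)}$ on digraphs of independence number $\alpha$.
For pathwidth of semicomplete digraphs we obtain the running time $O(2^k(k+1)^8n^2)$, which is linear in the input size.
The algorithms rest on a combinatorial bound. Call a partition $(L,S,R)$ of the vertex set a tight separation if no arc goes from $R$ to $L$ and every vertex of $S$ has an in-neighbour in $R$ and an out-neighbour in $L$. We show that there are at most $2^k(n+1)^{6\alpha}$ tight separations with $|S|\le k$. In this bound the base~2 is optimal, and the exponent of $n$ has to grow linearly with~$\alpha$.
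\end{abstract}

\section{Introduction}

Several width measures have been proposed to describe how far a directed graph is from being acyclic. We consider two of them. Directed pathwidth \cite{Barat06} extends the pathwidth of undirected graphs. It is the main tool in the work of Fradkin and Seymour \cite{FradkinS13} on topological containment in tournaments and in the work of Kim and Seymour \cite{KimS15} on tournament minors. Cycle rank extends treedepth, and goes back to the work of Eggan \cite{Eggan63} on the star height of regular languages. We denote these measures by $\pw(D)$ and $\crk(D)$; their definitions are given in the next section. The corresponding decision problems are as follows.

\problembox{\DPW}{A digraph $D$ on $n$ vertices and an integer $k\ge 0$}{Is $\pw(D)\le k$?}

\problembox{\CR}{A digraph $D$ on $n$ vertices and an integer $k\ge 0$}{Is $\crk(D)\le k$?}

Both problems are NP-complete, since they contain their undirected versions. On general digraphs, \DPW{} can be solved in time $n^{O(k)}$ \cite{Nagamochi12,KitsunaiKKTT16}. Much of the research on parameterized algorithms for the two problems concerns dense digraphs.

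A digraph is {\bf $h$-semicomplete} if each vertex is non-adjacent to at most $h$ other vertices, and {\bf semicomplete} if it is $0$-semicomplete. A {\bf tournament} is a semicomplete digraph without cycles of length two. The {\bf independence number} of a digraph is the maximum size of a set of pairwise non-adjacent vertices. It is at most $h+1$ for an $h$-semicomplete digraph.

Pilipczuk \cite{Pilipczuk13} solved \DPW{} on semicomplete digraphs in time $2^{O(k\log k)}n^2$. Kitsunai, Kobayashi and Tamaki \cite{KitsunaiKT15} obtained the running time $(h+2k+1)^{2k}n^{O(1)}$ on $h$-semicomplete digraphs. Their analysis only needs a bound on the number of vertices of small degree, so it also gives time $(\alpha(2k+1))^{2k}n^{O(1)}$ for independence number $\alpha$. To our knowledge, no algorithm of running time $2^{O(k)}n^{O(1)}$ was known even for tournaments. This is in contrast with cutwidth, the arc version of pathwidth, for which such an algorithm is given already in \cite{Pilipczuk13} and a subexponential one in \cite{FominP13}.

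For \CR, Kim, Kwon and Lee \cite{KimKL26} recently proved fixed-parameter tractability on semicomplete digraphs. Their algorithm goes through directed clique-width and has the doubly exponential running time $2^{O((k+1)4^k)}n^2$.

We reduce the exponential dependence on $k$ to $2^k$ for both problems, and we do so for every fixed independence number. Table~\ref{tab:res} lists the running times. All our algorithms are deterministic. Note that in the last row the degree of our polynomial depends on $\alpha$, and that for \CR{} on semicomplete digraphs our polynomial is larger than that of \cite{KimKL26}.

\begin{table}[H]
\caption{Running times for \DPW{} and \CR}\label{tab:res}
\begin{center}\footnotesize
\begin{tabular}{|c|c|c|c|c|}\hline
 & \multicolumn{2}{c|}{\DPW} & \multicolumn{2}{c|}{\CR}\\
digraphs & earlier & this paper & earlier & this paper\\ \hline
semicomplete & $2^{O(k\log k)}n^2$ & $2^kk^{O(1)}n^2$ & $2^{O(k4^k)}n^2$ & $2^kn^{O(1)}$\\
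$h$-semicomplete & $(h+2k+1)^{2k}n^{O(1)}$ & $2^{k+2h}(k+h)^{O(1)}n^2$ & -- & $2^{k+6h}n^{O(1)}$\\
indep.\ number $\alpha$ & $(\alpha(2k+1))^{2k}n^{O(1)}$ & $2^kn^{O(\alpha)}$ & -- & $2^kn^{O(\alpha)}$\\ \hline
\end{tabular}
\end{center}
\end{table}

Our algorithms list a family of cuts and run a dynamic program over it. Fomin and Pilipczuk \cite{FominP13} used this scheme for arc cuts of semicomplete digraphs, and Misra et al.\ \cite{MisraSSZ18} used it for arc cuts of digraphs of bounded independence number. For vertex cuts one has to select a subfamily, since any $k$ vertices of a transitive tournament form the separator of some separation. Bang-Jensen et al.\ \cite{BangJensenEGWY20} made such a selection for component order connectivity of semicomplete digraphs. They use degrees to determine the side of all but $O(k)$ vertices, try every placement of the others, and list the minimal vertex covers of the backward arcs. This gives $O(2^{8k}n)$ cuts. Our Lemmas~\ref{lem:base} and~\ref{lem:window} are versions of their vertex cover step and degree step, respectively.

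The subfamily we work with consists of the tight separations. Our main combinatorial result is that a digraph of independence number $\alpha$ has at most $2^k(n+1)^{6\alpha}$ tight separations of order at most $k$. No bound on the width of the digraph is assumed. The new step in the proof is a branching rule which decides the sides of \emph{any} number of undecided vertices at only polynomial cost. This is what gives the base~2. It also allows us to deal with $\alpha\ge 2$, where the degree of a vertex no longer indicates its side.

The rest of the paper has the following structure. Section~\ref{sec:pre} contains the definitions. In Section~\ref{sec:alpha}, we count tight separations and solve \DPW{} for bounded independence number. In Section~\ref{sec:semi}, we obtain the quadratic running time on semicomplete and $h$-semicomplete digraphs, and give lower bounds. Section~\ref{sec:cr} deals with \CR, and Section~\ref{sec:con} with open problems.

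\section{Preliminaries}\label{sec:pre}

\subsection{Directed Graph Terminology and Notation}

Our digraphs are finite and have no loops or parallel arcs, but may have cycles of length two. Throughout, $D=(V,A)$ is a digraph and $n=|V|$. Two vertices are {\bf adjacent} if there is an arc between them in at least one direction. For $X\subseteq V$, let $N^-(X)$ be the set of vertices outside $X$ with an out-neighbour in $X$, and let $N^-[X]=X\cup N^-(X)$. The sets $N^+(X)$ and $N^+[X]$ are defined symmetrically. We write $N^-[v]$ for $N^-[\{v\}]$, and $d^-(v)$ and $d^+(v)$ for the in-degree and out-degree of $v$. The subdigraph induced by $X$ is $D[X]$. A digraph is {\bf complete} if $uv$ is an arc for every ordered pair of distinct vertices $u,v$. For other standard notions we refer to \cite{BangJensenG09}.

A {\bf separation} of $D$ is a partition $(L,S,R)$ of $V$ into three possibly empty sets such that no arc goes from $R$ to $L$. Its {\bf order} is $|S|$. It is {\bf tight} if every vertex of $S$ has an in-neighbour in $R$ and an out-neighbour in $L$. In this case $S=N^-(L)=N^+(R)$. If $(L,S,R)$ is a tight separation of $D$ and $v\in S$, then $(L,S\setminus\{v\},R)$ is a tight separation of $D-v$.

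To treat all our classes of digraphs together, we use the following notion. For integers $\alpha\ge1$ and $h\ge 0$, a digraph is {\bf $(\alpha,h)$-dense} if, for each $m$, every set of $m$ vertices spans at least
\[
\frac m2\left(\frac{m-h}{\alpha}-1\right)
\]
arcs. This property passes to induced subdigraphs. By Tur\'an's theorem, a digraph of independence number at most $\alpha$ is $(\alpha,0)$-dense. By summing degrees, an $h$-semicomplete digraph is $(1,h)$-dense.

\subsection{Pathwidth and Cycle Rank}

A {\bf path decomposition} of $D$ is a sequence $W_1,\dots,W_r$ of subsets of $V$ such that
\begin{enumerate}
\item for each vertex $v$, the set $\{i:\ v\in W_i\}$ is a non-empty interval, and
\item for each arc $uv$, there are $i\le j$ with $u\in W_i$ and $v\in W_j$.
\end{enumerate}
Its width is $\max_i|W_i|-1$, and the {\bf pathwidth} $\pw(D)$ is the least width of a path decomposition. Some authors require $i\ge j$ in the second condition, which only reverses the sequence.

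The {\bf width} of an ordering $v_1,\dots,v_n$ of $V$ is $\max_i|N^-(P_i)|$, where $P_i=\{v_1,\dots,v_i\}$. The next lemma is known \cite{YangC08}; we include its short proof.

\begin{lemma}\label{lem:vs}
We have $\pw(D)\le k$ if and only if $V$ has an ordering of width at most $k$.
\end{lemma}
\begin{proof}
Given an ordering, let $W_i=\{v_i\}\cup N^-(P_i)$. A vertex $v_j$ lies in $W_i$ exactly when $i=j$, or $i<j$ and $v_j$ has an out-neighbour in $P_i$. These indices $i$ form an interval. For an arc $v_jv_i$, either $j<i$ or both ends lie in $W_i$. So we have a path decomposition of the same width as the ordering.

Given a path decomposition, let $r(v)$ be the largest $i$ with $v\in W_i$, and order $V$ by non-decreasing $r$. Let $u\in N^-(P_i)$, with an arc $uw$ where $w\in P_i$. Then $u\in W_a$ for some $a\le r(w)\le r(v_i)\le r(u)$. Hence $N^-(P_i)\subseteq W_{r(v_i)}\setminus\{v_i\}$.
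\end{proof}

The {\bf cycle rank} $\crk(D)$ is $0$ if $D$ is acyclic. It is $1+\min_{v\in V}\crk(D-v)$ if $D$ is strongly connected and $n\ge2$. Otherwise it is the maximum cycle rank of a strong component of $D$. If $K$ is the strong component containing a vertex $v$, then the strong components of $D-v$ are those of $K-v$ and the other strong components of $D$. Therefore
\begin{equation}\label{eq:del}
\crk(D)\le \crk(D-v)+1\qquad\mbox{for every } v\in V.
\end{equation}

\subsection{Parameterized Complexity}

A problem with parameter $k$ is {\bf fixed-parameter tractable} (FPT) if it has an algorithm of running time $f(k)n^{O(1)}$ for a computable function $f$; see \cite{Cygan15} for background. Digraphs are given by their adjacency matrices, and we assume $k<n$, as otherwise both problems are trivial.

\section{\DPW{} on Digraphs of Bounded Independence Number}\label{sec:alpha}

We begin with an outline of the counting argument. Suppose that we are looking for an unknown tight separation $(L,S,R)$, and that we know a set $Y$ which avoids $R$ and a set $Z$ which avoids $L$. If $Y\cup Z=V$, then only $2^k$ possibilities remain. Otherwise, we pick an undecided vertex $v$ with many in-neighbours and many out-neighbours among the undecided vertices. If $v\in L$, all its in-neighbours can be added to $Y$. If $v\in R$, all its out-neighbours can be added to $Z$. In both cases the number of undecided vertices drops by a constant factor. If $v\in S$, we learn little about the other vertices, but $k$ decreases, and this halves the cost of everything that follows.

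Formally, for $Y,Z\subseteq V$, a separation $(L,S,R)$ {\bf respects} $(Y,Z)$ if $Y\cap R=\emptyset$ and $Z\cap L=\emptyset$. The sets $Y$ and $Z$ may intersect. The vertices outside $Y\cup Z$ are called {\bf free}.

\begin{lemma}\label{lem:deg}
Let $D$ be $(\alpha,h)$-dense and let $M\subseteq V$ with $|M|=m$.
\begin{enumerate}
\item[(1)] For each integer $d\ge0$, at most $\alpha(2d+1)+h$ vertices have out-degree at most $d$ in $D[M]$. The same holds for in-degree.
\item[(2)] If $m\ge1$, then some vertex has both in-degree and out-degree at least $\frac{m-2h}{4\alpha}-\frac12$ in $D[M]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the set of vertices of out-degree at most $d$ in $D[M]$, and assume $U\ne\emptyset$. Then $U$ spans at most $d|U|$ arcs, so $(|U|-h)/\alpha-1\le 2d$. In-degrees are symmetric, and (1) follows.

For (2), let $d$ be the maximum over $v\in M$ of the smaller of the two degrees of $v$ in $D[M]$. Every vertex of $D[M]$ has in-degree or out-degree at most $d$. By (1), $m\le 2\alpha(2d+1)+2h$, which is the required inequality.
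\end{proof}

The next lemma is the usual search tree for minimal vertex covers, applied to the arcs from $Z$ to $Y$ as in \cite{BangJensenEGWY20}. In our search trees, to {\bf remove} a vertex $v$ means to recurse on $D-v$ with $Y\setminus\{v\}$, $Z\setminus\{v\}$ and $k-1$, and to add $v$ to the middle set of every triple returned. A branch that would remove a vertex when $k=0$ is not created. Every node takes polynomial time per child, and every leaf takes polynomial time and outputs at most one triple.

\begin{lemma}\label{lem:base}
Let $D$ be any digraph and let $Y\cup Z=V$. There is a search tree of depth at most $n$ with at most $2^k$ leaves whose output includes every tight separation of order at most $k$ that respects $(Y,Z)$.
\end{lemma}
\begin{proof}
Let $(L,S,R)$ be such a separation. If there is a vertex $v\in Y\cap Z$, then $v\in S$, and we remove $v$. Otherwise, suppose that there is an arc $zy$ with $z\in Z$ and $y\in Y$. Since $z\notin L$ and $y\notin R$, one of $z,y$ lies in $S$. We branch into removing $z$ and removing $y$.

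If neither case applies, then $Y,Z$ is a partition of $V$ with no arc from $Z$ to $Y$. Moreover, $L\subseteq Y$ and $R\subseteq Z$. So no vertex of $Y$ has an in-neighbour in $R$, and no vertex of $Z$ has an out-neighbour in $L$. By tightness $S=\emptyset$, and we output $(Y,\emptyset,Z)$.

Every node has at most two children, and each step decreases both $k$ and $n$.
\end{proof}

For given $\alpha$ and $h$, define the non-decreasing function
\[
\varphi(m)=4^h\,\bigl(\max\{m-2h,0\}+1\bigr)^{6\alpha}.
\]

\begin{lemma}\label{lem:main}
Let $D$ be $(\alpha,h)$-dense, let $Y,Z\subseteq V$, and let $m$ be the number of free vertices. At most $2^k\varphi(m)$ tight separations of order at most $k$ respect $(Y,Z)$, and they can be listed in time $2^k\varphi(m)n^{O(1)}$.
\end{lemma}
\begin{proof}
By induction on $m$, we construct a search tree with at most $2^k\varphi(m)$ leaves whose output includes all these separations. Let $M$ be the set of free vertices, and let $(L,S,R)$ be one of the separations.

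Suppose first that $m\le 2h$. For every $M'\subseteq M$, we apply Lemma~\ref{lem:base} to the pair $(Y\cup M',\,Z\cup(M\setminus M'))$. The separation $(L,S,R)$ respects the pair given by $M'=M\cap L$. There are at most $2^m2^k\le 2^k\varphi(m)$ leaves in total.

Now let $m>2h$. Choose $v\in M$ for which the smaller of its in-degree and out-degree in $D[M]$ is as large as possible, and denote this number by $d$. We create the following three branches.
\begin{enumerate}
\item Remove $v$. This covers the case $v\in S$.
\item Replace $Y$ by $Y\cup N^-[v]$. This covers the case $v\in L$, because then $N^-[v]\cap R=\emptyset$.
\item Replace $Z$ by $Z\cup N^+[v]$. This covers the case $v\in R$, because then $N^+[v]\cap L=\emptyset$.
\end{enumerate}
In the first branch there are $m-1$ free vertices. In each of the other two there are at most $m'=m-1-d$. Put $x=m-2h\ge1$ and $\theta=1-\frac1{4\alpha}\ge\frac34$. Lemma~\ref{lem:deg}(2) gives $m'-2h\le\theta x-\frac12$. Thus
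\[
\max\{m'-2h,0\}+1\le\max\{\theta x+\tfrac12,\,1\}\le\theta(x+1).
\]
Since $\theta^{6\alpha}\le e^{-3/2}<\frac14$, we obtain $\varphi(m')\le\varphi(m)/4$. By induction, the number of leaves is at most
\[
2^{k-1}\varphi(m-1)+2\cdot2^k\varphi(m')\le 2^k\varphi(m)\left(\frac12+\frac14+\frac14\right)=2^k\varphi(m).
\]
The tree has depth $O(n)$, so it can be traversed in the stated time. At the end we discard duplicates and all triples that are not tight separations respecting $(Y,Z)$.
\end{proof}

The procedure does not use the value of $\alpha$, so there is no need to compute the independence number. Taking $h=0$ and $Y=Z=\emptyset$, we get our main combinatorial result.

\begin{theorem}\label{thm:count}
A digraph of independence number at most $\alpha$ has at most $2^k(n+1)^{6\alpha}$ tight separations of order at most $k$.
\end{theorem}

The prefixes of an optimal ordering need not define tight separations. We therefore replace them by their closures. The {\bf closure} of $X\subseteq V$ is
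\[
\cl(X)=\{u\in V:\ N^-[u]\subseteq N^-[X]\},
\]
and $X$ is {\bf closed} if $\cl(X)=X$. In particular, $\emptyset$ and $V$ are closed. This operation comes from exponential-time algorithms for pathwidth \cite{SuchanV09,KitsunaiKKTT16}. What matters for us is that closed sets give tight separations.

\begin{lemma}\label{lem:cl}
Let $X\subseteq V$.
\begin{enumerate}
\item[(1)] The set $\cl(X)$ is closed and contains $X$. If $X\subseteq X'\subseteq\cl(X)$, then $N^-[X']=N^-[X]$ and $|N^-(X')|\le|N^-(X)|$.
\item[(2)] If $X$ is closed, then $(X,N^-(X),V\setminus N^-[X])$ is a tight separation.
\end{enumerate}
\end{lemma}
\begin{proof}
The relations $X\subseteq\cl(X)$ and $N^-[X']=N^-[X]$ are immediate from the definition. The second one gives $N^-(X')=N^-[X]\setminus X'\subseteq N^-(X)$. It also shows that $\cl(X)$ is closed, since the closure of $X$ depends only on $N^-[X]$.

The triple in (2) is a separation, and each $s\in N^-(X)$ has an out-neighbour in $X$. As $s\notin\cl(X)$ and $s\in N^-[X]$, some in-neighbour of $s$ lies outside $N^-[X]$.
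\end{proof}

\begin{theorem}\label{thm:pw}
\DPW{} on digraphs of independence number at most $\alpha$ can be solved in time $O(2^kn^{6\alpha+3})$. If $\pw(D)\le k$, the algorithm finds a path decomposition of width at most $k$.
\end{theorem}
\begin{proof}
We reduce the problem to reachability in an auxiliary digraph $\mathcal D$.

\subparagraph*{Algorithm.}
The nodes of $\mathcal D$ are the closed sets $L$ with $|N^-(L)|\le k$. For every node $L$ and every $v\in V\setminus L$ with $|N^-(L\cup\{v\})|\le k$, there is an arc from $L$ to $\cl(L\cup\{v\})$. The latter set is a node by Lemma~\ref{lem:cl}(1). We search $\mathcal D$ starting from $\emptyset$, generating nodes as they are reached, and answer YES if and only if we reach $V$.

\subparagraph*{Correctness.}
Suppose that $\mathcal D$ has a path from $\emptyset$ to $V$. For each arc of the path in turn, say from $L$ to $\cl(L\cup\{v\})$, write down $v$ and then the remaining vertices of $\cl(L\cup\{v\})\setminus L$ in any order. This produces an ordering of $V$. Each of its non-empty prefixes lies between $L\cup\{v\}$ and $\cl(L\cup\{v\})$ for one of these arcs. By Lemma~\ref{lem:cl}(1), the ordering has width at most $k$. Lemma~\ref{lem:vs} turns it into a path decomposition.

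Conversely, let $v_1,\dots,v_n$ be an ordering of width at most $k$, with prefixes $P_0=\emptyset,P_1,\dots,P_n$. By Lemma~\ref{lem:cl}(1), the sets $L_i=\cl(P_i)$ are nodes, and we have $L_0=\emptyset$ and $L_n=V$. Fix $i\ge1$ and let $X=L_{i-1}\cup\{v_i\}$. Then $X\supseteq P_i$ and
\[
N^-[X]=N^-[P_{i-1}]\cup N^-[v_i]=N^-[P_i].
\]
Hence $\cl(X)=L_i$ and $|N^-(X)|\le|N^-(P_i)|\le k$. If $v_i\in L_{i-1}$, then $L_i=L_{i-1}$. Otherwise $\mathcal D$ has an arc from $L_{i-1}$ to $L_i$. So $V$ is reachable from $\emptyset$.

\subparagraph*{Running Time.}
By Lemma~\ref{lem:cl}(2) and Theorem~\ref{thm:count}, there are at most $2^k(n+1)^{6\alpha}$ nodes. This is $O(2^kn^{6\alpha})$, as we may assume $\alpha\le n$. Each node has at most $n$ out-neighbours, and each of them is computed in time $O(n^2)$. We keep the characteristic vectors of the visited nodes in a trie, so that a look-up or insertion takes time $O(n)$.
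\end{proof}

\section{\DPW{} on Semicomplete Digraphs}\label{sec:semi}

In this section we show that the same algorithm has an implementation quadratic in $n$ on semicomplete digraphs, and more generally on $h$-semicomplete digraphs. The saving comes from starting Lemma~\ref{lem:main} with only $O(k+h)$ free vertices. For this we adapt the degree argument of \cite{Pilipczuk13,BangJensenEGWY20}. For $0\le t\le n$, let
\[
Y_t=\{v\in V:\ d^+(v)\ge n-t\}\qquad\mbox{and}\qquad Z_t=\{v\in V:\ d^-(v)\ge t+k\}.
\]

\begin{lemma}\label{lem:window}
Let $D$ be $h$-semicomplete, and let $(L,S,R)$ be a separation of order at most $k$ with $|L|=t$. Then $(L,S,R)$ respects $(Y_t,Z_t)$, and $|V\setminus(Y_t\cup Z_t)|\le5k+6h$.
\end{lemma}
\begin{proof}
A vertex of $R$ has all its out-neighbours in $R\cup S$, so its out-degree is at most $n-t-1$. A vertex of $L$ has all its in-neighbours in $L\cup S$, so its in-degree is at most $t+k-1$. This proves the first claim.

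Every vertex of $R$ has at least $t-h$ in-neighbours in $L$. Hence the vertices of $R\setminus Z_t$ have in-degree at most $k+h-1$ in $D[R]$. There are no such vertices if $k+h=0$, and otherwise there are at most $2k+3h$ of them by Lemma~\ref{lem:deg}(1).

Similarly, every vertex of $L$ has at least $|R|-h\ge n-t-k-h$ out-neighbours in $R$. So the vertices of $L\setminus Y_t$ have out-degree at most $k+h-1$ in $D[L]$, and there are at most $2k+3h$ of them. Adding the vertices of $S$ gives the second claim.
\end{proof}

\begin{lemma}\label{lem:countsemi}
An $h$-semicomplete digraph has at most $2^{k+2h}(5k+4h+1)^6(n+1)$ tight separations of order at most $k$.
\end{lemma}
\begin{proof}
Consider any $t$ for which there is such a separation with $|L|=t$. By Lemma~\ref{lem:window}, we may apply Lemma~\ref{lem:main} to $(Y_t,Z_t)$ with $\alpha=1$ and $m\le5k+6h$. It remains to sum over $t$.
\end{proof}

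\begin{theorem}\label{thm:semi}
\DPW{} on $h$-semicomplete digraphs can be solved in time $O(2^{k+2h}(k+h+1)^8n^2)$. In particular, on semicomplete digraphs it can be solved in time $O(2^k(k+1)^8n^2)$.
\end{theorem}
\begin{proof}
We run the algorithm of Theorem~\ref{thm:pw}. With each node $L$ we store the sets $S=N^-(L)$ and $R=V\setminus N^-[L]$, and the numbers $c(u)=|N^-[u]\cap R|$ for all $u\in V$. For $L=\emptyset$ these are computed in time $O(n^2)$. By Lemmas~\ref{lem:cl}(2) and~\ref{lem:countsemi}, it is enough to process each node in time $O((k+h+1)^2n)$.

For $v\notin L$ we have $|N^-(L\cup\{v\})|=|S|+c(v)-1$. So the vertices $v$ that define arcs of $\mathcal D$ leaving $L$ can be found in time $O(n)$, and each of them has $c(v)\le k+1$. At most $k$ of them lie in $S$. The others have in-degree at most $k$ in $D[R]$, so there are at most $2k+h+1$ of them by Lemma~\ref{lem:deg}(1).

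For each such $v$, the new set $R'=R\setminus N^-[v]$ arises from $R$ by deleting $c(v)\le k+1$ vertices. Hence the new numbers $c'(u)=|N^-[u]\cap R'|$ can be computed in total time $O((k+1)n)$. Finally, $\cl(L\cup\{v\})=\{u:\ c'(u)=0\}$, and this set is looked up in the trie in time $O(n)$.
\end{proof}

We finish the section with lower bounds. The factor $n^2$ in Theorem~\ref{thm:semi} is necessary by a standard adversary argument. A digraph has pathwidth $0$ exactly when it is acyclic, and reversing any arc between non-consecutive vertices of a transitive tournament creates a cycle. A deterministic algorithm must therefore read all these arcs.

The next proposition shows that the base~2 in Theorem~\ref{thm:count} and Lemma~\ref{lem:countsemi} cannot be lowered, and that the exponent of $n$ in Theorem~\ref{thm:count} must be at least $\alpha$.

\begin{proposition}\label{prop:lb}
Let $\alpha,k,q$ be positive integers and let $n=\alpha q(2k+2)$. There is a digraph on $n$ vertices with independence number $\alpha$ that has at least $\frac{2^k}{2k+2}(n/\alpha)^\alpha$ tight separations of order $k$. For $\alpha=1$ it is a tournament.
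\end{proposition}
\begin{proof}
Let $m=n/\alpha$. Take $\alpha$ disjoint transitive tournaments on $m$ vertices, each ordered so that its arcs go forward. Cut the first one into $q$ consecutive blocks of the form $y_1,\dots,y_k,a,b,z_1,\dots,z_k$. In every block, reverse the arcs $y_iz_i$ for $1\le i\le k$.

Choose a block, and let $S$ contain exactly one of its vertices $y_i,z_i$ for each $i$. Among the other vertices of the first tournament, put $a$ and those before it into $L$, and the rest into $R$. Split each of the other tournaments into a prefix, which goes to $L$, and a suffix, which goes to $R$. No arc goes from $R$ to $L$.

A vertex $y_i\in S$ has the in-neighbour $z_i\in R$ and the out-neighbour $a\in L$. A vertex $z_i\in S$ has the in-neighbour $b\in R$ and the out-neighbour $y_i\in L$. We obtain $q\,2^k(m+1)^{\alpha-1}$ distinct tight separations, where $q=m/(2k+2)$.
\end{proof}

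\section{\CR{} on Digraphs of Bounded Independence Number}\label{sec:cr}

The definition of cycle rank deletes one vertex at a time, which may lead to $n^{\Omega(k)}$ subproblems. We will delete the whole separator of a tight separation at once. A subproblem then results from a long sequence of nested separations. However, we will see that two tight separations are enough to describe it, and that the sum of their orders is at most the number of vertices deleted so far.

The first lemma is a directed analogue of the separator formula for treedepth of Deogun et al.\ \cite{DeogunKKM99}. Define the {\bf value} of a separation $(L,S,R)$ to be $|S|+\max\{\crk(D[L]),\crk(D[R])\}$, and call the separation {\bf proper} if $L$ and $R$ are non-empty.

\begin{lemma}\label{lem:formula}
Let $n\ge1$. If $D$ is complete, then $\crk(D)=n-1$. Otherwise, $\crk(D)$ is the minimum value of a proper tight separation of $D$.
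\end{lemma}
\begin{proof}
The first claim follows by induction from the definition, so assume that $D$ is not complete. For any separation $(L,S,R)$, each strong component of $D-S$ lies in $L$ or in $R$. Hence the value of the separation equals $|S|+\crk(D-S)$, and by (\ref{eq:del}) this is at least $\crk(D)$. There are distinct vertices $u,v$ such that $vu$ is not an arc. The separation $(\{u\},V\setminus\{u,v\},\{v\})$ shows that $\crk(D)\le n-2$.

Start with $S=\emptyset$. As long as $D-S$ is strongly connected and has at least two vertices, add to $S$ a vertex attaining the minimum in the definition of $\crk(D-S)$. Throughout, $\crk(D)=|S|+\crk(D-S)$. Since $\crk(D)\le n-2$, at least two vertices remain at the end, so $D-S$ is not strongly connected. Thus some proper separation has value $\crk(D)$.

Among the proper separations of value $\crk(D)$, choose $(L,S,R)$ with $|S|$ minimum. Suppose that $s\in S$ has no in-neighbour in $R$. Then $(L\cup\{s\},S\setminus\{s\},R)$ is a proper separation, and by (\ref{eq:del}) its value is not larger. This contradicts our choice. In the same way, a vertex of $S$ with no out-neighbour in $L$ could be moved to $R$. So $(L,S,R)$ is tight.
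\end{proof}

A set $U\subseteq V$ is a {\bf $j$-segment} if $V\setminus U$ can be partitioned into possibly empty sets $L,S,R$ such that
\begin{enumerate}
\item $|S|=j$,
\item no arc goes from $R$ to $U\cup L$, and no arc goes from $U$ to $L$, and
\item every vertex of $S$ has an out-neighbour in $L$ \emph{or} an in-neighbour in $R$.
\end{enumerate}
Clearly, $V$ is a $0$-segment.

\begin{lemma}\label{lem:seg}
If $U$ is a $j$-segment and $(L',S',R')$ is a tight separation of $D[U]$, then $L'$ and $R'$ are $(j+|S'|)$-segments.
\end{lemma}
\begin{proof}
Let $L,S,R$ be the sets witnessing that $U$ is a $j$-segment. For $L'$ take the sets $L,\ S\cup S',\ R\cup R'$. The second condition holds because $L',R'\subseteq U$ and no arc goes from $R'$ to $L'$. The third holds because every vertex of $S'$ has an in-neighbour in $R'$. Symmetrically, for $R'$ take the sets $L\cup L',\ S\cup S',\ R$.
\end{proof}

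\begin{lemma}\label{lem:countseg}
An $(\alpha,h)$-dense digraph has at most $(j+1)2^j\varphi(n)^2$ $j$-segments.
\end{lemma}
\begin{proof}
Let $U$ be a $j$-segment, witnessed by $L,S,R$. By the second condition, $N^-(L)\subseteq S$. Let $i=|N^-(L)|$ and $B=V\setminus N^-[L]$.

No arc goes from $B$ to $L$. So $N^+(B)\subseteq N^-(L)$ and $L\subseteq V\setminus N^+[B]$. Every vertex of $N^+(B)$ thus has an in-neighbour in $B$ and an out-neighbour in $V\setminus N^+[B]$. It follows that $(V\setminus N^+[B],\,N^+(B),\,B)$ is a tight separation of $D$ of order at most $i$.

We have $B=U\cup S_1\cup R$, where $S_1=S\setminus N^-(L)$ has size $j-i$. By the third condition, every vertex of $S_1$ has an in-neighbour in $R$. Let $S_2=N^-(U)\cap B$. Since no arc goes from $R$ to $U$, we have $S_2\subseteq S_1$ and $R\subseteq B\setminus(U\cup S_2)$. Hence $(U,\,S_2,\,B\setminus(U\cup S_2))$ is a tight separation of $D[B]$ of order at most $j-i$.

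By Lemma~\ref{lem:main}, for each $i\in\{0,\dots,j\}$ there are at most $2^i\varphi(n)$ choices of $B$. As $D[B]$ is also $(\alpha,h)$-dense, each of them leaves at most $2^{j-i}\varphi(n)$ choices of $U$.
\end{proof}

\begin{theorem}\label{thm:cr}
\CR{} can be solved in time $2^kn^{18\alpha+O(1)}$ on digraphs of independence number at most $\alpha$, and in time $2^{k+6h}n^{O(1)}$ on $h$-semicomplete digraphs.
\end{theorem}
\begin{proof}
Both claims follow from the running time $2^k\varphi(n)^3n^{O(1)}$ on $(\alpha,h)$-dense digraphs, which we now prove.

\subparagraph*{Algorithm.}
For a non-empty set $U\subseteq V$ and $0\le j\le k$, the call ${\rm Rank}(U,j)$ decides whether $\crk(D[U])\le k-j$. If $D[U]$ is complete, it answers YES exactly when $|U|-1\le k-j$. Otherwise, it uses Lemma~\ref{lem:main} with $Y=Z=\emptyset$ to list the proper tight separations $(L,S,R)$ of $D[U]$ of order at most $k-j$. It answers YES exactly when, for one of them, both ${\rm Rank}(L,j+|S|)$ and ${\rm Rank}(R,j+|S|)$ answer YES. All answers are stored, so no pair $(U,j)$ is evaluated twice. We return the answer of ${\rm Rank}(V,0)$.

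\subparagraph*{Correctness.}
The sets $L$ and $R$ of a proper separation of $D[U]$ are non-empty and smaller than $U$. So correctness follows from Lemma~\ref{lem:formula} by induction on $|U|$.

\subparagraph*{Running Time.}
By Lemma~\ref{lem:seg}, the set $U$ is a $j$-segment in every call ${\rm Rank}(U,j)$. Apart from its recursive calls, such a call takes time $2^{k-j}\varphi(n)n^{O(1)}$. By Lemma~\ref{lem:countseg}, the total time is at most
\[
\sum_{j=0}^k(j+1)2^j\varphi(n)^2\cdot2^{k-j}\varphi(n)\,n^{O(1)}=2^k\varphi(n)^3n^{O(1)}.\qedhere
\]
\end{proof}

\section{Conclusions}\label{sec:con}

Proposition~\ref{prop:lb} limits algorithms that list all tight separations, but it is not a lower bound for the two problems themselves. This leaves two questions. Can they be solved in time $f(\alpha)2^{O(k)}n^{O(1)}$, with a polynomial independent of $\alpha$? And can the base~2 be lowered on tournaments? As \DPW{} was recently shown to admit an algorithm subexponential in $n$ \cite{Ordering26}, one may even ask for the running time $2^{o(k)}n^{O(1)}$.

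We have not optimised the polynomial factor in Theorem~\ref{thm:cr}, and we do not know whether \CR{} on semicomplete digraphs can be solved in time $2^{O(k)}n^2$. Finally, it is natural to ask whether Theorem~\ref{thm:count} leads to similar exact algorithms for directed treewidth.

\begin{thebibliography}{99}

\bibitem{BangJensenEGWY20}
J.~Bang-Jensen, E.~Eiben, G.~Gutin, M.~Wahlstr\"om, and A.~Yeo.
\newblock Component order connectivity in directed graphs.
\newblock arXiv:2007.06896, 2020.

\bibitem{BangJensenG09}
J.~Bang-Jensen and G.~Gutin.
\newblock {\em Digraphs: Theory, Algorithms and Applications}.
\newblock Springer, 2nd edition, 2009.

\bibitem{Barat06}
J.~Bar\'at.
\newblock Directed path-width and monotonicity in digraph searching.
\newblock {\em Graphs Combin.}, 22(2):161--172, 2006.

\bibitem{Cygan15}
M.~Cygan, F.V. Fomin, {\L}.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
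\newblock {\em Parameterized Algorithms}.
\newblock Springer, 2015.

\bibitem{DeogunKKM99}
J.S. Deogun, T.~Kloks, D.~Kratsch, and H.~M\"uller.
\newblock On the vertex ranking problem for trapezoid, circular-arc and other graphs.
\newblock {\em Discrete Appl. Math.}, 98:39--63, 1999.

\bibitem{Eggan63}
L.C. Eggan.
\newblock Transition graphs and the star-height of regular events.
\newblock {\em Michigan Math. J.}, 10(4):385--397, 1963.

\bibitem{FominP13}
F.V. Fomin and M.~Pilipczuk.
\newblock Subexponential parameterized algorithm for computing the cutwidth of a semi-complete digraph.
\newblock In {\em Proc. ESA 2013}. arXiv:1301.7314.

\bibitem{FradkinS13}
A.~Fradkin and P.~Seymour.
\newblock Tournament pathwidth and topological containment.
\newblock {\em J. Combin. Theory Ser. B}, 103(3):374--384, 2013.

\bibitem{KimS15}
I.~Kim and P.~Seymour.
\newblock Tournament minors.
\newblock {\em J. Combin. Theory Ser. B}, 112:138--153, 2015.

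\bibitem{KimKL26}
S.~Kim, O.~Kwon, and M.~Lee.
\newblock An FPT algorithm for cycle rank on semi-complete digraphs.
\newblock arXiv:2606.29336, 2026.

\bibitem{KitsunaiKKTT16}
K.~Kitsunai, Y.~Kobayashi, K.~Komuro, H.~Tamaki, and T.~Tano.
\newblock Computing directed pathwidth in $O(1.89^n)$ time.
\newblock {\em Algorithmica}, 75(1):138--157, 2016.

\bibitem{KitsunaiKT15}
K.~Kitsunai, Y.~Kobayashi, and H.~Tamaki.
\newblock On the pathwidth of almost semicomplete digraphs.
\newblock In {\em Proc. ESA 2015}. arXiv:1507.01934.

\bibitem{MisraSSZ18}
P.~Misra, S.~Saurabh, R.~Sharma, and M.~Zehavi.
\newblock Sub-exponential time parameterized algorithms for graph layout problems on digraphs with bounded independence number.
\newblock In {\em Proc. FSTTCS 2018}.

\bibitem{Nagamochi12}
H.~Nagamochi.
\newblock Linear layouts in submodular systems.
\newblock In {\em Proc. ISAAC 2012}.

\bibitem{Pilipczuk13}
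M.~Pilipczuk.
\newblock Computing cutwidth and pathwidth of semi-complete digraphs via degree orderings.
\newblock In {\em Proc. STACS 2013}. arXiv:1210.5363.

\bibitem{Ordering26}
Subexponential algorithms for vertex-ordering problems.
\newblock Preprint, arXiv:2612.48266.

\bibitem{SuchanV09}
K.~Suchan and Y.~Villanger.
\newblock Computing pathwidth faster than $2^n$.
\newblock In {\em Proc. IWPEC 2009}.

\bibitem{YangC08}
B.~Yang and Y.~Cao.
\newblock Digraph searching, directed vertex separation and directed pathwidth.
\newblock {\em Discrete Appl. Math.}, 156(10):1822--1837, 2008.

\end{thebibliography}
\end{document}
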